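\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
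\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Minimal exponents without transversality]{The minimal exponents of complete intersections without transversality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the transversality conditions from the formulas for the minimal exponents of semi-quasihomogeneous and Khovanskii non-degenerate complete intersections, in ranges that we show are optimal. In particular, we prove a formula predicted by Chen, Dirks, and Olano.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a local complete intersection of pure codimension $r$ in a smooth complex variety $X$. Its \emph{minimal exponent} $\ta(Z)$ is due to Saito \cite{Sai93} for $r=1$ and to Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO24} in general. Up to the value $r$ it records the log canonical threshold, since $\lct(X,Z)=\min\{r,\ta(Z)\}$. Beyond that value it carries Hodge-theoretic information: $Z$ is $k$-Du Bois exactly when $\ta(Z)\geq r+k$, and $k$-rational exactly when $\ta(Z)>r+k$ (see \cite{MP22}, \cite{CDMO24}, and \cite{CDM24}).

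Throughout the paper, $\bff=(f_1,\dots,f_r)$ is a tuple of polynomials in the ideal $(x_1,\dots,x_n)^2$ of $\C[x_1,\dots,x_n]$, and we assume that $Z=V(\bff)\subset\A^n$ has codimension $r$ at the origin. For $v\in\R^n_{\geq0}$ and a nonzero polynomial $f=\sum_u a_ux^u$, we put
$$
|v|=\sum_{k=1}^nv_k,\qquad d(v,f)=\min\{v\cdot u\mid a_u\neq0\},\qquad f_v=\sum_{v\cdot u=d(v,f)}a_ux^u,
$$
and we write $\bff_v=(f_{1,v},\dots,f_{r,v})$. If $v\in\R^n_{>0}$ and $d_1\leq\dots\leq d_r$ are the numbers $d(v,f_j)$ in increasing order, we set
$$
c_v=\min\{i+\tfrac1{d_i}(|v|-d_1-\dots-d_i)\mid 1\leq i\leq r\},
\qquad\text{and}\qquad c=\inf_{v\in\R^n_{>0}}c_v .
$$
The number $c$ depends only on the Newton polyhedra $P(f_1),\dots,P(f_r)$; it is the number $\ta(P(f_1),\dots,P(f_r))$ of \cite[Section 4]{Lee26}. Chen, Dirks, and Musta\c{t}\u{a} \cite[Theorem 1.2]{CDM25} showed that the minimal exponent at the origin satisfies
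\begin{equation}\label{upper}
\ta_0(Z)\leq c\leq c_v\qquad\text{for all $v\in\R^n_{>0}$.}
\end{equation}

There are two natural settings in which to look for equality. Call a tuple of polynomials \emph{smooth on} an open set $U\subset\A^n$ if their differentials are linearly independent at each common zero in $U$. Then $\bff$ is \emph{semi-quasihomogeneous} with respect to $w\in\Z^n_{>0}$ if $\bff_w$ is smooth on $\A^n\setminus\{0\}$, and $\bff$ is \emph{Khovanskii non-degenerate} \cite{Kho77} if $\bff_v$ is smooth on the torus $\G_m^n$ for every $v\in\R^n_{>0}$. One hopes that $\ta_0(Z)=c_w$ in the first case and that $\ta_0(Z)=c$ in the second.

These formulas are known under additional transversality conditions, which require subtuples of $\bff$ to have the same property as $\bff$. The homogeneous case is \cite[Theorem 1.1]{CDM25}. Lee \cite[Theorem 1.1]{Lee26} proved the first formula when, for each $i$, the equations of weighted order at most $d_i$ form a semi-quasihomogeneous tuple. Lee also proved the second formula when all subtuples are non-degenerate \cite[Theorem 1.2]{Lee26}, and for certain nested Newton polyhedra when the subtuples in the corresponding chain are non-degenerate \cite[Theorem 1.3]{Lee26}. With no condition on subtuples, Chen, Dirks, and Olano \cite[Corollary D]{CDO25} determined the integer part of $\ta_0(Z)$, and decided when $\ta_0(Z)$ is an integer, for weighted homogeneous isolated singularities with $|w|\geq d_1+\dots+d_r$. They state right after that corollary that they expect $\ta_0(Z)=c_w$ in this case.

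Our first result proves this prediction, and does so in a larger range.

\begin{theorem}\label{weighted}
Suppose that $\bff$ is semi-quasihomogeneous with respect to $w\in\Z^n_{>0}$ and that the orders $d_i=d(w,f_i)$ satisfy $d_1\leq\dots\leq d_r$. Let $q$ be the number of indices $i$ with $d_i<d_r$, and let $\omega=\max\{w_k\mid 2w_k\leq d_r\}$. If
\begin{equation}\label{range}
|w|\geq d_1+\dots+d_q+(r-q)\omega,
\end{equation}
then
$$
\ta_0(Z)=c_w=\min\{i+\tfrac1{d_i}(|w|-d_1-\dots-d_i)\mid1\leq i\leq r\}.
$$
In particular, this equality holds whenever $c_w\geq r-\frac12$, and if $|w|\geq d_1+\dots+d_r$, then
$$
\ta_0(Z)=r+\tfrac1{d_r}(|w|-d_1-\dots-d_r).
$$
\end{theorem}

The range is optimal in two senses. For the standard weights, the formula has a counterexample for \emph{every} choice of $n,d_1,\dots,d_r$ that violates \eqref{range} (Example \ref{sharp one}). For arbitrary weights and each $r\geq2$, the number $r-\frac12$ cannot be lowered (Example \ref{sharp two}).

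Our second result is the analogue for Newton polyhedra.

\begin{theorem}\label{Khovanskii}
We have $\ta_0(Z)=c$ in each of the following cases:
\begin{enumerate}
\item[i)] The tuple $\bff$ is Khovanskii non-degenerate and $c>r$.
\item[ii)] For every $v\in\R^n_{>0}$ and every $i$, the tuple of those $f_{j,v}$ with $d(v,f_j)\leq d(v,f_i)$ is smooth on $\G_m^n$.
\end{enumerate}
\end{theorem}

By \eqref{upper}, part i) computes the minimal exponent of every Khovanskii non-degenerate complete intersection for which it differs from the log canonical threshold. For each $r\geq2$, it becomes false if $c=r$ is allowed (Example \ref{sharp three}). Part ii) contains \cite[Theorems 1.2 and 1.3]{Lee26} and makes no assumption on the polyhedra. With $\one=(1,\dots,1)$, part i) has the following consequence.

\begin{corollary}\label{higher}
Suppose that $\bff$ is Khovanskii non-degenerate, and consider the polyhedra
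$$
P(f_1)+\dots+P(f_r)+kP(f_i),\qquad 1\leq i\leq r.
$$
For an integer $k\geq0$, $Z$ is $k$-rational at $0$ if and only if $\one$ lies in the interior of each of them. For $k\geq1$, $Z$ is $k$-Du Bois at $0$ if and only if $\one$ lies in each of them.
\end{corollary}

We deduce these statements from two theorems about arbitrary complete intersections. Given a tuple $\bfh=(h_1,\dots,h_r)$ of nonzero polynomials and an open set $U\subset\A^n$, we put $g_{\bfh}=\sum_{j=1}^rz_jh_j$ and denote by $\ta(\bfh|_U)$ the minimal exponent of $g_{\bfh}$ on $U\times(\A^r\setminus\{0\})$. This is $\infty$ if $\bfh$ is smooth on $U$. By \cite[Theorem 1.1]{CDMO24}, it is the minimal exponent of $V(\bfh)\cap U$ whenever this scheme has pure codimension $r$.

\begin{theorem}\label{lower}
With no non-degeneracy assumption on $\bff$, the following hold:
\begin{enumerate}
\item[i)] If $w\in\Z^n_{>0}$ and $c_w\geq r$, then
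$$
\ta_0(Z)\geq\min\big\{c_w,\ \ta(\bff_w|_{\A^n\setminus\{0\}})\big\}.
$$
If moreover $\bff=\bff_w$, then $\ta_0(Z)=\min\{c_w,\ta(Z\setminus\{0\})\}$.
\item[ii)] If $c>r$, then
$$
\ta_0(Z)\geq\min\Big\{c,\ \min_{v\in\R^n_{>0}}\ta(\bff_v|_{\G_m^n})\Big\}.
$$
\end{enumerate}
\end{theorem}

For cones over singular projective hypersurfaces, the minimal exponent was studied earlier by Park \cite{Par25}. In the range complementary to part i), we give a necessary and sufficient condition for equality. Together with Theorem \ref{weighted}, it characterizes the semi-quasihomogeneous complete intersections for which $\ta_0(Z)=c_w$.

\begin{theorem}\label{criterion}
Let $w\in\Z^n_{>0}$ be such that $c_w\leq r$, and suppose that the orders $d_i=d(w,f_i)$ satisfy $d_1\leq\dots\leq d_r$. Put
$$
\fb_i=(f_{j,w}\mid d_j\leq d_i)\qquad\text{and}\qquad\lambda_i=\min\{1,\max\{0,c_w-i+1\}\}.
$$
Then $\ta_0(Z)=c_w$ if and only if the pair $(\A^n\setminus\{0\},\fb_1^{\lambda_1}\cdots\fb_r^{\lambda_r})$ is log canonical.
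\end{theorem}

In \cite{CDM25} and \cite{Lee26}, the lower bounds come from explicit resolutions, and the transversality conditions are what makes these available. The proof of Theorem \ref{lower} constructs no resolution. It rests on Theorem \ref{mixed}, a lower bound for the minimal exponent of a function that is homogeneous for weights of both signs. The use of an Euler vector field to locate sections in the $V$-filtration follows \cite[Example 4.23]{CDMO24} and \cite{CDO25}. We control the negative weights through the lowest Hodge piece of the vanishing cycles, which also underlies the centers of minimal exponent of Schnell and Yang \cite{SY23}. For Newton polyhedra, we find the weights by minimizing a convex function, in the spirit of Kempf's optimal one-parameter subgroups \cite{Kem78}.

When $\ta_0(Z)\leq r$, the problem concerns log canonical thresholds. Here we use the weighted blow-up and toric charts as in \cite{Lee26}, together with inversion of adjunction. The range \eqref{range} comes from a weighted version of a bound of de Fernex, Ein, and Musta\c{t}\u{a} \cite[Section 3]{dFEM03} for log canonical thresholds of cones.

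\subsection{Outline of the paper}
Section \ref{background} collects the results that we quote and two elementary lemmas. Section \ref{signs} treats weights of both signs. In Section \ref{general} we prove Theorem \ref{lower}, and in Section \ref{sqh} we prove Theorems \ref{criterion} and \ref{weighted}. Section \ref{nondeg} contains the proofs of Theorem \ref{Khovanskii} and Corollary \ref{higher}. The examples showing optimality are in Section \ref{examples}.

\subsection{Convention}
We work over $\C$, and all points are closed. For a regular function $g$ on a smooth variety, we set $\ta_P(g)=\infty$ if $g(P)\neq0$ or $dg(P)\neq0$.

\section{Background}\label{background}

\subsection{The Hodge and $V$-filtrations}\label{Hodge}
We say that a filtered left $\cD_Y$-module $(\cM,F)$ on a smooth variety $Y$ is \emph{of Hodge type} if, up to a shift of $F$, it is a direct summand of the filtered module underlying a mixed Hodge module. Let $y$ be one member of a system of coordinates on $Y$. Such a module has a $V$-filtration $(V^\beta\cM)_{\beta\in\Q}$ along $y=0$. It is decreasing, exhaustive, discrete, and left-continuous, and $\partial_yy-\beta$ is nilpotent on $\Gr_V^\beta\cM$. With the filtrations induced by $F$, the following properties are part of Saito's theory (see \cite[Sections 3.2 and 5.1]{Sai88} and \cite[Section 2]{Sai90}):
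\begin{enumerate}
\item[(H1)] For $\beta>0$, the map $y\colon F_kV^\beta\cM\to F_kV^{\beta+1}\cM$ is bijective.
\item[(H2)] For $\beta<0$, the map $\partial_y\colon F_{k-1}\Gr_V^{\beta+1}\cM\to F_k\Gr_V^\beta\cM$ is bijective.
\item[(H3)] For $\beta\geq0$, the module $(\Gr_V^\beta\cM,F)$ is of Hodge type on $V(y)$.
\end{enumerate}
For $\beta\in[0,1]$, the module in (H3) is a summand of the nearby or vanishing cycles. The case $\beta>1$ reduces to this one by (H1).

For a nonzero $g\in\cO_Y(Y)$, the direct image of $\cO_Y$ under the graph embedding $Y\to Y\times\A^1_t$ is $B_g=\bigoplus_{j\geq0}\cO_Y\partial_t^j\delta$. Here $t\delta=g\delta$ and $\xi\delta=-\xi(g)\partial_t\delta$ for every vector field $\xi$ on $Y$. With $F_kB_g=\bigoplus_{j\leq k}\cO_Y\partial_t^j\delta$, it is of Hodge type. In terms of its $V$-filtration along $t=0$, for $k\in\Z_{\geq0}$ and rational $\gamma\in(0,1]$ we have
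\begin{equation}\label{Saito}
\ta_P(g)\geq k+\gamma\iff\partial_t^k\delta\in V^\gamma B_g\text{ near $P$}.
\end{equation}
This is due to Saito \cite{Sai16}; see also \cite[Section 6]{MP20}.

\subsection{Degenerations and the minimal exponent}
For fixed $g$, the function $P\mapsto\ta_P(g)$ takes finitely many values, all in $\Q_{>0}\cup\{\infty\}$. It is lower semicontinuous, also when $g$ varies in an algebraic family of nonzero polynomials \cite[Theorem E(2)]{MP20}. By \cite[Theorem 1.1]{CDMO24}, in the local form given in \cite[Lemma 2.1]{Lee26}, we have
\begin{equation}\label{Cayley}
\ta_0(Z)=\min_{z\in\A^r\setminus\{0\}}\ta_{(0,z)}(g_{\bff}).
\end{equation}

\begin{lemma}\label{degeneration}
Let $\bfh$ be an $r$-tuple of nonzero polynomials and let $(x,z)\in\A^n\times(\A^r\setminus\{0\})$. Let $v\in\R^n_{\geq0}$ be such that $v_k=0$ whenever $x_k\neq0$. Put $d_j=d(v,h_j)$ and $d=\min\{d_j\mid z_j\neq0\}$, and let $z^0$ be obtained from $z$ by setting to zero all $z_j$ with $d_j\neq d$. Then
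$$
\ta_{(x,z^0)}(g_{\bfh_v})\leq\ta_{(x,z)}(g_{\bfh}).
$$
\end{lemma}
\begin{proof}
For a real number $\tau>0$, let $\phi_\tau$ be the automorphism of $\A^n\times\A^r$ that multiplies the coordinate $x_k$ by $\tau^{v_k}$ and the coordinate $z_j$ by $\tau^{d-d_j}$. The polynomial $\tau^{-d}g_{\bfh}\circ\phi_\tau$ has minimal exponent $\ta_{(x,z)}(g_{\bfh})$ at the point $\phi_\tau^{-1}(x,z)$. As $\tau\to0$, this polynomial tends to $g_{\bfh_v}$ and this point tends to $(x,z^0)$. We conclude by semicontinuity, applied to the family of all nonzero polynomials of degree at most $\deg g_{\bfh}$.
\end{proof}

\subsection{The numbers $c_v$}
Fix real numbers $0<d_1\leq\dots\leq d_r$. For $s\geq0$, put
$$
\Phi_i(s)=i+\tfrac1{d_i}(s-d_1-\dots-d_i)\qquad\text{and}\qquad\Phi(s)=\min_i\Phi_i(s).
$$
Thus $c_v=\Phi(|v|)$ when the $d_i$ are the orders $d(v,f_j)$. The first assertion below is essentially \cite[Lemma 2.2]{CDM25}.

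\begin{lemma}\label{numbers}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] We have $\Phi(s)=\Phi_p(s)$ if $d_1+\dots+d_{p-1}\leq s\leq d_1+\dots+d_p$, and $\Phi(s)=\Phi_r(s)$ if $s\geq d_1+\dots+d_{r-1}$. The function $\Phi$ is strictly increasing, and $\Phi(d_1+\dots+d_r)=r$.
\item[ii)] Let $0<\gamma\leq r$ and $\lambda_i=\min\{1,\max\{0,\gamma-i+1\}\}$. Then $\sum_i\lambda_i=\gamma$ and $\Phi(\sum_i\lambda_id_i)=\gamma$.
\item[iii)] In the setting of ii), suppose that $\lambda'\in[0,1]^r$ satisfies $\sum_i\lambda'_i=\gamma$ and $\sum_i\lambda'_id_i\leq\sum_i\lambda_id_i$. Then $\sum_{d_i=e}\lambda'_i=\sum_{d_i=e}\lambda_i$ for every $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) follows from the identity
$$
\Phi_i(s)-\Phi_{i+1}(s)=(s-d_1-\dots-d_i)(d_i^{-1}-d_{i+1}^{-1}).
$$
Part ii) follows from i) with $p=\lceil\gamma\rceil$. For the same $p$, we have
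$$
\sum_i(\lambda_i'-\lambda_i)d_i=\sum_i(\lambda'_i-\lambda_i)(d_i-d_p),
$$
and every term on the right is nonnegative. In the setting of iii), this forces $\lambda_i'=\lambda_i$ whenever $d_i\neq d_p$. The case $e=d_p$ then follows from $\sum_i\lambda_i'=\sum_i\lambda_i$.
\end{proof}

\subsection{Log canonical pairs}\label{lc}
We denote by $A_Y(F)$ the log discrepancy of a prime divisor $F$ over a smooth variety $Y$. Given a $\Q$-divisor $B$, not necessarily effective, nonzero ideals $\fa_i$, and real numbers $\lambda_i\geq0$, we say that $(Y,B,\prod_i\fa_i^{\lambda_i})$ is log canonical (lc) at a point if
$$
A_Y(F)\geq\ord_F(B)+\sum_i\lambda_i\ord_F(\fa_i)
$$
for all $F$ whose center contains that point. For an lc pair, the centers of the divisors for which equality holds are the lc centers. We omit $B$ or the ideals when they are trivial. We use the following three results.
\begin{enumerate}
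\item[(L1)] Let $E\subset Y$ be a smooth prime divisor on which no $\fa_i$ vanishes identically. Then $(Y,E,\prod_i\fa_i^{\lambda_i})$ is lc along $E$ if and only if $(E,\prod_i(\fa_i\cO_E)^{\lambda_i})$ is lc \cite{EMY03}.
\item[(L2)] If $B$ is effective and $(Y,B)$ is lc, then every irreducible component of the intersection of two lc centers is an lc center \cite[Proposition 1.5]{Kaw97}.
\item[(L3)] If $h_1,\dots,h_s$ are nonzero polynomials vanishing at $0$, then there is a rational point $\lambda'\in[0,1]^s$ such that $\sum_j\lambda'_j=\lct_0(h_1,\dots,h_s)$ and $(\A^n,\sum_j\lambda_j'\dv(h_j))$ is lc at $0$.
\end{enumerate}
The last statement follows from the summation formula for multiplier ideals \cite{Tak06}, \cite{JM08}:
$$
\mathcal J\big((h_1,\dots,h_s)^\gamma\big)=\sum_{\lambda'_1+\dots+\lambda'_s=\gamma}\mathcal J\big(h_1^{\lambda'_1}\cdots h_s^{\lambda'_s}\big).
$$
Indeed, the $\lambda'\in\R^s_{\geq0}$ for which the pair is lc at $0$ form a rational polytope in $[0,1]^s$, on which $\sum_j\lambda_j'\leq\lct_0(h_1,\dots,h_s)$. For $\gamma$ below this threshold, some summand on the right is trivial at $0$. Hence the maximum of $\sum_j\lambda'_j$ on the polytope equals the threshold.

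\subsection{Weighted blow-ups}\label{blowup}
Fix $w\in\Z^n_{>0}$ and grade the polynomial ring by $\deg x_k=w_k$. For $1\leq k\leq n$, let $E_k=V(x_k-1)\subset\A^n$ and $Y_k=\A^1\times E_k$, and consider
$$
\pi_k\colon Y_k\to\A^n,\qquad(\tau,y)\mapsto(\tau^{w_1}y_1,\dots,\tau^{w_n}y_n).
$$
We identify $E_k$ with the divisor $\tau=0$. The Jacobian of $\pi_k$ is $\pm w_k\tau^{|w|-1}$. For nonzero $f$ we have $\pi_k^*f=\tau^{d(w,f)}\widetilde f$, where $\widetilde f|_{E_k}=f_w|_{E_k}\neq0$.

The $Y_k$ are finite covers of the standard charts of the weighted blow-up. Under crepant pullback by a finite map, log discrepancies are multiplied by ramification indices \cite[proof of Proposition 5.20]{KM98}. Hence $(\A^n,B,\fa^\lambda)$ is lc at $0$ if and only if each
\begin{equation}\label{crepant}
\big(Y_k,\ (1-|w|)E_k+\pi_k^*B,\ (\fa\cO_{Y_k})^\lambda\big)
\end{equation}
is lc along $E_k$. In this case, $\{0\}$ is an lc center if and only if one of the pairs \eqref{crepant} has an lc center contained in $E_k$.

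Finally, $\pi_k$ restricts to a surjective \'etale map $\G_m\times E_k\to\{x_k\neq0\}$. So a pair given by weighted homogeneous ideals is lc on $\A^n\setminus\{0\}$ if and only if its restriction to each $E_k$ is lc.

\section{A lower bound for weights of both signs}\label{signs}

Throughout this section, $Y$ is a smooth variety with coordinates $y_1,\dots,y_N$, and $P\in Y$ is a point at which $y_1,\dots,y_m$ vanish. We fix real numbers $a_1,\dots,a_m$ of arbitrary signs. Our goal is the following result.

\begin{theorem}\label{mixed}
Let $g\in\cO_Y(Y)$ be nonzero, with $\sum_{i=1}^ma_iy_i\partial_{y_i}(g)=d\cdot g$ for some $d\in\R$, and suppose that $\alpha=\ta_P(g)$ is finite. Assume that every $y_i$ with $a_i>0$ vanishes at all points $P'$ near $P$ with $\ta_{P'}(g)=\alpha$. Then
$$
d\alpha\geq a_1+\dots+a_m.
$$
\end{theorem}

We first prove a lemma about the lowest Hodge piece. When all the $a_i$ are negative integers, it is closely related to the filtered acyclicity in \cite[Theorem A]{CDO25}.

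\begin{lemma}\label{eigenvalue}
Let $(\cM,F)$ be of Hodge type with $F_{k-1}\cM=0$, and let $u\in F_k\cM_P$ be nonzero. Put $\theta=\sum_{i=1}^ma_i\partial_{y_i}y_i$. Suppose that $u$ is annihilated by a power of $\theta-e$, where $e\in\R$, and by a power of $y_i$ whenever $a_i>0$. Then $e\leq0$.
\end{lemma}
\begin{proof}
We use induction on $m$. If $m=0$, then $\theta=0$ and so $e=0$. Let $m>0$, and consider the $V$-filtration along $y_m=0$. By (H1), we have $F_kV^{1+j}\cM\subset y_m^jF_k\cM$ for all $j\geq0$. Since $F_k\cM$ is coherent and $y_m(P)=0$, Krull's intersection theorem shows that there is a largest $\beta$ with $u\in V^\beta\cM_P$. The class $\overline u\in F_k\Gr_V^\beta\cM_P$ is nonzero.

Since $F_{k-1}\cM=0$, property (H2) gives $\beta\geq0$. If $a_m>0$, then $\beta=0$, because $y_m$ is injective on $F_kV^{>0}\cM$ by (H1), while a power of $y_m$ kills $u$. Thus $a_m\beta\leq0$ in all cases.

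The operator $\theta'=\sum_{i<m}a_i\partial_{y_i}y_i$ preserves the $V$-filtration and commutes with $\partial_{y_m}y_m$. As $\partial_{y_m}y_m-\beta$ is nilpotent on $\Gr_V^\beta\cM$, a power of $\theta'-(e-a_m\beta)$ annihilates $\overline u$. So does a power of each $y_i$ with $i<m$ and $a_i>0$. By (H3), the module $\Gr_V^\beta\cM$ is of Hodge type on $V(y_m)$, and its piece $F_{k-1}$ vanishes. The induction hypothesis gives $e\leq a_m\beta\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
After shrinking $Y$, we may assume that $\ta_{P'}(g)\geq\alpha$ for all $P'\in Y$, and that each $y_i$ with $a_i>0$ vanishes on $W=\{P'\mid\ta_{P'}(g)=\alpha\}$. Write $\alpha=k+\gamma$ with $k\in\Z_{\geq0}$ and $\gamma\in[0,1)$. By \eqref{Saito}, we have $F_{k-1}B_g\subset V^1B_g$. We also have $\partial_t^k\delta\in V^\gamma B_g$. For $\gamma>0$ this is \eqref{Saito}, and for $\gamma=0$ it holds because $k\geq1$ and $\partial_tV^1B_g\subset V^0B_g$.

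Hence $\cM=\Gr_V^\gamma B_g$ is a module of Hodge type with $F_{k-1}\cM=0$, and $\partial_t^k\delta$ defines a section $u$ of $F_k\cM$. By \eqref{Saito}, applied to numbers slightly larger than $\gamma$, the support of $u$ is exactly $W$. In particular, $u$ is nonzero at $P$, and it is annihilated by a power of $y_i$ whenever $a_i>0$.

Let $\xi=\sum_ia_iy_i\partial_{y_i}$. In $B_g$ we have
$$
\xi\,\partial_t^k\delta=-d\cdot g\,\partial_t^{k+1}\delta=-d\cdot\partial_t^{k+1}t\delta=-d\cdot(\partial_tt+k)\partial_t^k\delta .
$$
Thus $(\xi+d\alpha)u=-d\cdot(\partial_tt-\gamma)u$. Since $\xi$ commutes with $\partial_tt$ and $\partial_tt-\gamma$ is nilpotent on $\cM$, a power of $\xi+d\alpha$ annihilates $u$. Finally, $\sum_ia_i\partial_{y_i}y_i=\xi+\sum_ia_i$, so Lemma \ref{eigenvalue} applies with $e=\sum_ia_i-d\alpha$.
\end{proof}

\section{General lower bounds for the minimal exponent}\label{general}

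In this section we prove Theorem \ref{lower}. We apply Theorem \ref{mixed} in the following form.

\begin{corollary}\label{tuple}
Let $v\in\R^n_{\geq0}$, and let $\bfh$ be an $r$-tuple of nonzero polynomials with $\bfh=\bfh_v$. Put $d_j=d(v,h_j)$. Let $(x,z)\in\A^n\times(\A^r\setminus\{0\})$ be a point such that $\alpha=\ta_{(x,z)}(g_{\bfh})$ is finite and all the $d_j$ with $z_j\neq0$ have the same value $d$. Suppose that every point $(x',z')$ near $(x,z)$ with $\ta_{(x',z')}(g_{\bfh})=\alpha$ satisfies
$$
x'_k=0\text{ whenever }v_k>0,\qquad z'_j=0\text{ whenever }d_j<d.
$$
Then $d(\alpha-r)\geq|v|-d_1-\dots-d_r$.
\end{corollary}
\begin{proof}
Give the coordinate $x_k$ weight $v_k$ and the coordinate $z_j$ weight $d-d_j$. Then $g_{\bfh}$ is homogeneous of degree $d$, and all coordinates of nonzero weight vanish at $(x,z)$. Theorem \ref{mixed} gives $d\alpha\geq|v|+\sum_j(d-d_j)$.
\end{proof}

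\begin{proof}[Proof of Theorem \ref{lower} i)]
Let $\bfh=\bff_w$ and $d_j=d(w,f_j)$, with $d_1\leq\dots\leq d_r$. By Lemma \ref{numbers}, the hypothesis says that $|w|\geq\sum_jd_j$, and we have $c_w=r+(|w|-\sum_jd_j)/d_r$. Put $\alpha=\ta(\bfh|_{\A^n})$. By \eqref{Cayley} and Lemma \ref{degeneration}, we have $\ta_0(Z)\geq\alpha$. For the lower bound, it is therefore enough to show that $\alpha\geq c_w$ if $\alpha<\ta(\bfh|_{\A^n\setminus\{0\}})$.

In this case, the nonempty set $W\subset\A^n\times(\A^r\setminus\{0\})$ on which $g_{\bfh}$ has minimal exponent $\alpha$ lies over $0\in\A^n$. Choose $(0,z)\in W$ such that $d=\min\{d_j\mid z_j\neq0\}$ is as small as possible. By Lemma \ref{degeneration}, we may assume that $z_j=0$ unless $d_j=d$. By the choice of $d$, every coordinate $z_j$ with $d_j<d$ vanishes on $W$. Corollary \ref{tuple} gives
$$
\alpha\geq r+\tfrac1d\Big(|w|-\sum_jd_j\Big)\geq c_w .
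$$

If $\bff=\bff_w$, then $Z$ is invariant under the $\G_m$-action with weights $w$, and every orbit has $0$ in its closure. Hence $Z$ has pure codimension $r$ and $\ta_0(Z)\leq\ta(Z\setminus\{0\})$. Together with \eqref{upper}, this gives the last assertion.
\end{proof}

For part ii), we first express the condition $c>r$ in terms of polyhedra. We write $N(f)=\Conv(\supp f)$ for the Newton polytope of $f$, so that $P(f)=N(f)+\R^n_{\geq0}$.

\begin{lemma}\label{polyhedra}
Let $\eta\geq0$, and put $\Gamma_i=P(f_1)+\dots+P(f_r)+\eta P(f_i)$. Then $c\geq r+\eta$ if and only if $\one\in\Gamma_i$ for all $i$, and $c>r+\eta$ if and only if $\one$ is an interior point of $\Gamma_i$ for all $i$.
\end{lemma}
\begin{proof}
By Lemma \ref{numbers}, for $v\in\R^n_{>0}$ the inequality $c_v\geq r+\eta$ is equivalent to
\begin{equation}\label{support}
|v|\geq\sum_jd(v,f_j)+\eta\max_id(v,f_i).
\end{equation}
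By continuity, $c\geq r+\eta$ if and only if \eqref{support} holds for all $v\in\R^n_{\geq0}$. This is the first assertion.

If $c>r+\eta$, then \eqref{support} holds for some larger value of $\eta$. It is then strict for every nonzero $v\in\R^n_{\geq0}$; when all the $d(v,f_i)$ vanish, this is because $|v|>0$. So no supporting hyperplane of $\Gamma_i$ contains $\one$. Conversely, suppose that $\one$ is interior to each $\Gamma_i$, and choose $u_i\in P(f_i)$. Then $\one-\epsilon u_i\in\Gamma_i$ for small $\epsilon>0$, and the first assertion gives $c\geq r+\eta+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} ii)]
Let $\cF=\{\bff_v\mid v\in\R^n_{>0}\}$. This set is finite, and it is closed under taking initial forms, since $(\bff_v)_{v'}=\bff_{v+\epsilon v'}$ for small $\epsilon>0$. Put $\mu=\min_{\bfh\in\cF}\ta(\bfh|_{\G_m^n})$, and fix $\eta$ with $0<\eta<c-r$. It suffices to prove that $\ta_0(Z)\geq\min\{r+\eta,\mu\}$.

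We consider triples $(\bfh,x,z)$ with $x\in\A^n$ and $z\in\A^r\setminus\{0\}$, such that either $\bfh\in\cF$, or $\bfh=\bff$ and $x=0$. To such a triple we attach the set $I(x)=\{k\mid x_k=0\}$ and the polytope
$$
Q(\bfh,z)=\sum_{j=1}^rN(h_j)+\eta\Conv\Big(\bigcup_{z_j\neq0}N(h_j)\Big)\subset\R^n .
$$
For $v\in\R^n_{\geq0}$ we have
\begin{equation}\label{minimum}
\min_{u\in Q(\bfh,z)}v\cdot u=\sum_{j=1}^rd(v,h_j)+\eta\min_{z_j\neq0}d(v,h_j).
\end{equation}
For $I\subset\{1,\dots,n\}$, define a continuous convex function $\Psi_I\colon\R^n\to[0,\infty]$ by
$$
\Psi_I(u)=\sum_{k\in I}\frac1{1-u_k}\quad\text{if $u_k<1$ for all $k\in I$},
$$
and $\Psi_I(u)=\infty$ otherwise. Let $\psi(\bfh,x,z)$ be the minimum of $\Psi_{I(x)}$ on $Q(\bfh,z)$. Note that $\psi$ takes only finitely many values. We call a triple \emph{bad} if
$$
\psi(\bfh,x,z)<\infty\qquad\text{and}\qquad\ta_{(x,z)}(g_{\bfh})<\min\{r+\eta,\mu\}.
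$$
By Lemma \ref{polyhedra}, each $Q(\bff,z)$ contains a point all of whose coordinates are less than $1$, so $\psi(\bff,0,z)<\infty$ for all $z$. In view of \eqref{Cayley}, we are done if we show that there are no bad triples.

Suppose otherwise, and choose a bad triple $(\bfh,x,z)$ for which $\psi$ is smallest. The set $I=I(x)$ is nonempty, since otherwise $x\in\G_m^n$ and $\bfh\in\cF$, which would give $\ta_{(x,z)}(g_{\bfh})\geq\mu$. Let $u$ be a point of $Q=Q(\bfh,z)$ at which $\Psi_I$ is minimal, and let $v$ be the gradient of $\Psi_I$ at $u$:
$$
v_k=(1-u_k)^{-2}\ \text{ for $k\in I$},\qquad v_k=0\ \text{ for $k\notin I$}.
$$
Since $Q$ is convex, $u$ also minimizes the linear function given by $v$ on $Q$. Put $d_j=d(v,h_j)$ and $d=\min\{d_j\mid z_j\neq0\}\geq0$. By \eqref{minimum}, and since $u_k<1$ for $k\in I$, we have
\begin{equation}\label{strict}
d_1+\dots+d_r+\eta d=v\cdot u<|v|.
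\end{equation}

Let $z^0$ be as in Lemma \ref{degeneration}. The tuple $\bfh_v$ belongs to $\cF$; in the case $(\bfh,x)=(\bff,0)$, this holds because $v\in\R^n_{>0}$. The polytope $Q(\bfh_v,z^0)$ is the face of $Q$ on which $v$ is minimal, so it contains $u$, and $\psi(\bfh_v,x,z^0)=\Psi_I(u)$. By Lemma \ref{degeneration}, the triple $(\bfh_v,x,z^0)$ is again bad. Replacing our triple by this one does not change $u$, $v$, $d$, or the $d_j$. We may thus assume that $\bfh=\bfh_v\in\cF$ and that $d_j=d$ whenever $z_j\neq0$.

We now check the hypothesis of Corollary \ref{tuple}. Let $\alpha=\ta_{(x,z)}(g_{\bfh})$. Let $(x',z')$ be a point with $\ta_{(x',z')}(g_{\bfh})=\alpha$, lying in the neighborhood of $(x,z)$ where all the nonzero coordinates of $(x,z)$ remain nonzero. Then $I'=I(x')$ is contained in $I$, and $Q'=Q(\bfh,z')$ contains $Q$. Therefore
$$
\psi(\bfh,x',z')\leq\Psi_{I'}(u)\leq\Psi_I(u)=\psi(\bfh,x,z).
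$$
So $(\bfh,x',z')$ is bad, and by minimality both inequalities are equalities. The second equality gives $I'=I$, that is, $x'_k=0$ whenever $v_k>0$. The first then says that $u$ minimizes $\Psi_I$ on $Q'$, hence $u$ minimizes $v$ on $Q'$. By \eqref{minimum} and since $\eta>0$, we get $\min\{d_j\mid z'_j\neq0\}=d$, that is, $z_j'=0$ whenever $d_j<d$.

Corollary \ref{tuple} and \eqref{strict} now give
$$
d(\alpha-r)\geq|v|-d_1-\dots-d_r>d\eta.
$$
This is impossible, since $d\geq0$ and $\alpha-r<\eta$.
\end{proof}

\section{Semi-quasihomogeneous complete intersections}\label{sqh}

In this section we prove Theorems \ref{criterion} and \ref{weighted}. We fix $w\in\Z^n_{>0}$, use the notation of Section \ref{blowup}, and put $h_j=f_{j,w}$ and $\fa=(f_1,\dots,f_r)$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $\ta_0(Z)\leq c_w\leq r$, we have $\ta_0(Z)=\lct_0(\fa)$. By Lemma \ref{numbers}, we have $\sum_i\lambda_i=c_w$ and $\sum_i\lambda_id_i=|w|$.

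Suppose first that $(\A^n\setminus\{0\},\prod_i\fb_i^{\lambda_i})$ is lc. On $Y_k$, consider the ideals $\widetilde\fb_i=(\widetilde f_j\mid d_j\leq d_i)$. They restrict to $\fb_i\cO_{E_k}$ on $E_k$, so $(Y_k,E_k,\prod_i\widetilde\fb_i^{\lambda_i})$ is lc along $E_k$ by (L1). Moreover, $\tau^{d_i}\widetilde\fb_i\subset\fa\cO_{Y_k}$ for every $i$. Hence every divisor $F$ over $Y_k$ whose center meets $E_k$ satisfies
$$
c_w\ord_F(\fa)\leq|w|\ord_F(\tau)+\sum_i\lambda_i\ord_F(\widetilde\fb_i)\leq A_{Y_k}(F)+(|w|-1)\ord_F(\tau).
$$
By \eqref{crepant}, this shows that $\lct_0(\fa)\geq c_w$.

Conversely, suppose that $\lct_0(\fa)=c_w$. By (L3), there is $\lambda'\in[0,1]^r$ with $\sum_j\lambda_j'=c_w$ such that $(\A^n,\sum_j\lambda'_j\dv(f_j))$ is lc at $0$. Thus each pair
$$
\Big(Y_k,\ \big(1-|w|+\textstyle\sum_j\lambda_j'd_j\big)E_k+\sum_j\lambda'_j\dv(\widetilde f_j)\Big)
$$
is lc along $E_k$. In particular, $\sum_j\lambda'_jd_j\leq|w|$. By Lemma \ref{numbers} iii), we have $\sum_{d_j=e}\lambda'_j=\sum_{d_j=e}\lambda_j$ for every $e$, so the coefficient of $E_k$ is $1$. By (L1), the pair $(\A^n\setminus\{0\},\sum_j\lambda_j'\dv(h_j))$ is lc. Since $h_j\in\fb_j$, so is $(\A^n\setminus\{0\},\prod_j\fb_j^{\lambda_j'})$. As $\fb_j$ depends only on $d_j$, this is the pair in the statement.
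\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem 1.1]{Lee26} is that the given generators of each $\fb_i$ form a smooth tuple on $\A^n\setminus\{0\}$. If $\fb_1,\dots,\fb_s$ are the ideals that vanish at a point $x\neq0$, then $h_1,\dots,h_s$ are part of a system of coordinates at $x$, so the pair in Theorem \ref{criterion} is lc at $x$. Thus Theorems \ref{lower} and \ref{criterion} contain that result.
\end{remark}

We call a $\Q$-divisor $B$ on $\A^n$ \emph{conical} if $B=\sum_jb_j\dv(p_j)$, with $b_j\geq0$ and the $p_j$ weighted homogeneous, and we put $\deg B=\sum_jb_j\deg p_j$. If such a pair $(\A^n,B)$ is lc at $0$, then it is lc everywhere. Its finitely many lc centers are then $\G_m$-invariant, so they all contain $0$.

\begin{lemma}\label{vertex}
If $B$ is conical, $(\A^n,B)$ is lc, and $\{0\}$ is an lc center, then $\deg B=|w|$.
\end{lemma}
\begin{proof}
The pair \eqref{crepant} is $(Y_k,(1-|w|+\deg B)E_k+\A^1\times B|_{E_k})$, so $\deg B\leq|w|$. By (L1), this pair remains lc when the coefficient of $E_k$ is raised to $1$. If $\deg B<|w|$, it therefore has no lc center contained in $E_k$, for any $k$. This contradicts the assumption on $\{0\}$.
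\end{proof}

\begin{lemma}\label{lower equations}
Under the hypotheses of Theorem \ref{weighted}, including \eqref{range}, the pair $(\A^n,\dv(h_1\cdots h_q))$ is lc.
\end{lemma}
\begin{proof}
We may assume that $q\geq1$. Put $\fb=(h_1,\dots,h_q)$ and $\gamma=\lct_0(\fb)$. By (L3), there is a conical divisor $B=\sum_{j\leq q}\lambda_j'\dv(h_j)$ with $\lambda_j'\in[0,1]$ and $\sum_j\lambda_j'=\gamma$ such that $(\A^n,B)$ is lc. If $\gamma=q$, we are done. Suppose that $\gamma<q$, so that
\begin{equation}\label{degree}
\deg B<d_1+\dots+d_q .
\end{equation}

Let $F$ be a divisor computing $\lct_0(\fb)$, and let $C$ be its center, so that $0\in C\subset V(\fb)$. Since $A_{\A^n}(F)=\gamma\ord_F(\fb)\leq\ord_F(B)$, the variety $C$ is an lc center of $(\A^n,B)$. At a nonzero point of $V(h_1,\dots,h_r)$, the ideal $\fb$ defines a smooth subvariety of codimension $q>\gamma$, so such a point does not lie on $C$. Therefore
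\begin{equation}\label{meets}
C\cap V(h_{q+1},\dots,h_r)=\{0\},
\end{equation}
and in particular $\dim C\leq r-q$.

\begin{claim}\label{cut}
If $B'$ is conical, $(\A^n,B')$ is lc, and $C'\subset C$ is an lc center of this pair, then $|w|-\deg B'\leq\omega\dim C'$.
\end{claim}

We prove the claim by induction on $\dim C'$. The case $\dim C'=0$ is Lemma \ref{vertex}. If $\dim C'>0$, then by \eqref{meets} some monomial of some $h_j$ with $j>q$ does not vanish identically on $C'$. This monomial has weighted degree $d_r$ and lies in $(x_1,\dots,x_n)^2$. Hence it is divisible by a variable $x_k$ with $2w_k\leq d_r$. We have $w_k\leq\omega$ and $C'\not\subset V(x_k)$.

Let $b\in[0,1]$ be the largest number for which $B''=B'+b\dv(x_k)$ gives an lc pair. By maximality, $(\A^n,B'')$ has an lc center $D\subset V(x_k)$, and $C'$ is still an lc center of this pair. Both contain $0$, so by (L2) there is an lc center $C''\subset C'\cap D$ of $(\A^n,B'')$. Since $\dim C''<\dim C'$, induction gives
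$$
|w|-\deg B'=|w|-\deg B''+bw_k\leq\omega\dim C''+\omega\leq\omega\dim C'.
$$
This proves the claim.

Applying Claim \ref{cut} to $B$ and $C$ and using \eqref{degree}, we get $|w|<d_1+\dots+d_q+(r-q)\omega$. This contradicts \eqref{range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
If $c_w\geq r$, then the equality follows from \eqref{upper} and Theorem \ref{lower} i), because $\ta(\bff_w|_{\A^n\setminus\{0\}})=\infty$.

Suppose that $c_w<r$. We check that the pair in Theorem \ref{criterion} is lc at each point $x\neq0$, using that $h_i\in\fb_i$ and $\lambda_i\leq1$. If all the $h_i$ vanish at $x$, then they are part of a system of coordinates at $x$, and the assertion is clear. Otherwise the ideals $\fb_{q+1}=\dots=\fb_r$ are trivial at $x$, and the assertion follows from Lemma \ref{lower equations}. Hence $\ta_0(Z)=c_w$.

Finally, suppose that $c_w\geq r-\frac12$. The term $i=r$ in the definition of $c_w$ gives
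$$
|w|-d_1-\dots-d_q\geq(r-q-\tfrac12)d_r\geq(r-q)\tfrac{d_r}2\geq(r-q)\omega,
$$
so \eqref{range} holds. The last formula in the theorem follows from Lemma \ref{numbers}.
\end{proof}

\section{Khovanskii non-degenerate complete intersections}\label{nondeg}

It remains to treat Theorem \ref{Khovanskii} when $c\leq r$. For this we use toric charts as in the proof of \cite[Theorem 1.3]{Lee26}, on a fan fine enough that the orders of the $f_j$ are comparable on each cone.

\begin{proof}[Proof of Theorem \ref{Khovanskii}]
Part i) follows from \eqref{upper} and Theorem \ref{lower} ii). The hypothesis of part ii) implies that $\bff$ is Khovanskii non-degenerate, so we may assume that $c\leq r$. By \eqref{upper}, it is enough to show that $\lct_0(\fa)\geq c$, where $\fa=(f_1,\dots,f_r)$. Put $\lambda_i=\min\{1,\max\{0,c-i+1\}\}$.

Choose a smooth fan with support $\R^n_{\geq0}$ such that, on each cone, all the functions $d(\cdot,f_j)$ are linear and none of their differences changes sign. Let $\pi\colon Y\to\A^n$ be the associated proper birational morphism, and let $P\in\pi^{-1}(0)$. Then $P$ lies in the orbit of a cone $\sigma$ whose relative interior is contained in $\R^n_{>0}$. Let $v^1,\dots,v^l$ be the primitive ray generators of $\sigma$, put $v=v^1+\dots+v^l$, and complete them to a basis $v^1,\dots,v^n$ of $\Z^n$.

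The corresponding chart $\A^l\times\G_m^{n-l}$ has coordinates $y_1,\dots,y_n$ with $\pi^*x^u=\prod_ky_k^{v^k\cdot u}$, and $P\in\{0\}\times\G_m^{n-l}$. The Jacobian of $\pi$ is a unit times $\prod_{k\leq l}y_k^{|v^k|-1}$. With $m_j=\prod_{k\leq l}y_k^{d(v^k,f_j)}$, we can write
\begin{equation}\label{toric}
\pi^*f_j=m_j\widetilde f_j,\qquad\pi^*f_{j,v}=m_j\widetilde f_j(0,\dots,0,y_{l+1},\dots,y_n).
\end{equation}
Reindex the $f_j$ so that $d(\cdot,f_1)\leq\dots\leq d(\cdot,f_r)$ on $\sigma$. For $v'$ in the relative interior of $\sigma$, the inequality $c\leq c_{v'}$ and Lemma \ref{numbers} give $\sum_i\lambda_id(v',f_i)\leq|v'|$. By continuity,
\begin{equation}\label{rays}
\sum_i\lambda_id(v^k,f_i)\leq|v^k|\qquad\text{for $k\leq l$}.
\end{equation}

Let $\widetilde\fb_i=(\widetilde f_j\mid d(v,f_j)\leq d(v,f_i))$. If $d(v,f_j)\leq d(v,f_i)$, then $m_j$ divides $m_i$ by our choice of fan. Hence $m_i\widetilde\fb_i\subset\fa\cO_Y$ on this chart. The ideals $\widetilde\fb_i$ increase with $i$; let $\widetilde\fb_1,\dots,\widetilde\fb_s$ be those that vanish at $P$. If $s\geq1$, then the listed generators of $\widetilde\fb_s$ are exactly $\widetilde f_1,\dots,\widetilde f_s$. By the hypothesis and \eqref{toric}, the functions $y_1,\dots,y_l,\widetilde f_1,\dots,\widetilde f_s$ are part of a system of coordinates at $P$. Using \eqref{rays}, for every divisor $F$ whose center on $Y$ contains $P$ we obtain
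\begin{align*}
c\ord_F(\fa)&\leq\sum_{i=1}^r\lambda_i\big(\ord_F(m_i)+\ord_F(\widetilde\fb_i)\big)\leq\sum_{k\leq l}|v^k|\ord_F(y_k)+\sum_{i\leq s}\ord_F(\widetilde f_i)\\
&\leq A_Y(F)+\sum_{k\leq l}(|v^k|-1)\ord_F(y_k)=A_{\A^n}(F).
\end{align*}
Since $\pi$ is proper and $P\in\pi^{-1}(0)$ was arbitrary, we conclude that $\lct_0(\fa)\geq c$.
\end{proof}

\begin{remark}
If $P(f_1)\supset\dots\supset P(f_r)$, then each index set occurring in Theorem \ref{Khovanskii} ii) has the form $\{1,\dots,s\}$, where $s=r$ or $P(f_s)\neq P(f_{s+1})$. Hence \cite[Theorem 1.3]{Lee26} holds without its condition i).
\end{remark}

\begin{proof}[Proof of Corollary \ref{higher}]
We have $\ta_0(Z)\leq c$, with equality if $c>r$. So for $k\geq0$ we have $\ta_0(Z)>r+k$ if and only if $c>r+k$, and for $k\geq1$ we have $\ta_0(Z)\geq r+k$ if and only if $c\geq r+k$. Now apply Lemma \ref{polyhedra} with $\eta=k$.
\end{proof}

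\section{Optimality of the ranges}\label{examples}

The first two examples concern Theorem \ref{weighted}. In both, a second weight vector gives a smaller upper bound in \eqref{upper}.

\begin{example}\label{sharp one}
Let $w=\one$, so that $\omega=1$. Suppose that $n\geq r$ and $2\leq d_1\leq\dots\leq d_r$ violate \eqref{range}. This means that $m=n-r+q$ satisfies $m<d_1+\dots+d_q$; in particular $m\geq q\geq1$. Let $f_1,\dots,f_q$ be general forms of degrees $d_1,\dots,d_q$ in $x_1,\dots,x_m$, and let $f_{q+1},\dots,f_r$ be general forms of degree $d_r$ in all the variables. The first $q$ forms are a smooth tuple away from $L=V(x_1,\dots,x_m)$. Since $\dim L=r-q$, the remaining forms have no common zero on $L\setminus\{0\}$. By Bertini's theorem, $\bff$ is smooth on $\A^n\setminus\{0\}$.

Let $p\leq q$ be the index with $d_1+\dots+d_{p-1}\leq m<d_1+\dots+d_p$. Put $v_k=1$ for $k\leq m$ and $v_k=d_p/d_r$ for $k>m$. Then $d(v,f_j)=d_j$ for $j\leq q$ and $d(v,f_j)=d_p$ for $j>q$. With $\Phi$ the function attached to $d_1,\dots,d_r$, the term $i=p$ in the definition of $c_v$ gives
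$$
\ta_0(Z)\leq c_v\leq\Phi(m)+\frac{r-q}{d_r}<\Phi(n)=c_w .
$$
The last inequality holds because all slopes of $\Phi$ are at least $1/d_r$, while its slope just to the right of $m$ is $1/d_p>1/d_r$. For instance, $Z=V(x^3+y^3,\,x^4+y^4+z^4)\subset\A^3$ has $c_w=1$ and $\ta_0(Z)\leq\frac{11}{12}$.
\end{example}

\begin{example}\label{sharp two}
Let $r\geq2$, $N\geq2$, and $n=3r-3$. Let $f_1,\dots,f_{r-1}$ be general cubic forms in $x_1,\dots,x_{n-1}$. Let $f_r=x_n^2+h$, where $h$ is a general form of degree $2N$ in $x_1,\dots,x_{n-1}$. This tuple is homogeneous for $w=(1,\dots,1,N)$, and it is smooth on $\A^n\setminus\{0\}$ by Bertini's theorem. Here $|w|=3(r-1)+N-1$, which misses \eqref{range} by $1$. For $v=(1,\dots,1,\frac32)$, all the $f_j$ have order $3$, so
$$
\ta_0(Z)\leq c_v=r-\frac56<r-\frac12-\frac1{2N}=c_w.
$$
Thus the formula fails for values of $c_w$ arbitrarily close to $r-\frac12$.
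\end{example}

\begin{example}\label{sharp three}
Let $r\geq2$. On $\A^{2r}$, take $f_j=x_jy_j$ for $j<r$ and $f_r=(x_r+y_r)^2+y_r^3$. This tuple is Khovanskii non-degenerate, since $f_1$ has no zero on the torus. We have $c_{\one}=r$ and $\one\in\sum_jP(f_j)$, so $c=r$ by Lemma \ref{polyhedra}. On the other hand, $f_r$ defines a cusp, and log canonical thresholds add for sums of ideals in disjoint sets of variables. Hence $\ta_0(Z)=r-1+\frac56<c$.
\end{example}

\begin{remark}
The equality $\ta_0(Z)=c$ can also fail for non-degenerate tuples that are convenient, meaning that each $P(f_j)$ meets every coordinate axis. After a general linear change of coordinates in Example \ref{sharp one}, the tuples $\bff_v$ are the restrictions of $\bff$ to coordinate subspaces. So $\bff$ is non-degenerate by Bertini's theorem, and $c=c_{\one}$. Taking $d_{r-1}<d_r$ and $n=d_1+\dots+d_{r-1}$ gives counterexamples with $c=r-1$. We do not determine the optimal threshold, between $r-1$ and $r$, for this smaller class.
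\end{remark}

Our last example shows that Theorem \ref{criterion} has no analogue for $c_w>r$. In that range, the initial forms $\bff_w$ of an arbitrary complete intersection do not decide whether $\ta_0(Z)=c_w$.

\begin{example}
Let $n\geq6$ and $w=\one$, and let $h_1,h_2$ be general cubic forms. The pair $\bff=(x_1x_2+h_1,h_2)$ is Khovanskii non-degenerate by Bertini's theorem. If $\min_kv_k=1$, then $d(v,f_1)=\min\{v_1+v_2,3\}$ and $d(v,f_2)=3$, so $|v|-d(v,f_1)-d(v,f_2)\geq n-5$. Hence $c=c_w=2+\frac{n-5}3$, and Theorem \ref{Khovanskii} gives $\ta_0(Z)=c_w$. The pair $(x_1x_2,h_2)$ has the same initial forms. It defines a reducible germ, which does not have rational singularities, so its minimal exponent is at most $2$.
\end{example}

\end{document}
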